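# Infinite Cucker–Smale dynamics with repulsion up to dimension three: well-posedness and finite-time blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buttà and Marchioro constructed the dynamics of infinitely many Cucker–Smale particles with short-range repulsion in a tube. We determine when their theorem extends to the plane, a slab and three-dimensional space. With two unbounded directions it holds for both bounded and singular potentials. In $\mathbb R^3$ it holds if and only if the potential is bounded. For every singular potential in their class, we construct initial data with bounded velocities and uniformly separated positions from which one particle reaches infinity in finite time. This includes Newton's equations, without alignment.

## 1. Setting and results

### 1.1 The model

Let $1\le m\le d\le3$ and write $x=(x^\parallel,x^\perp)\in\mathbb R^m\times\mathbb R^{d-m}$. If $m=d$, put $\Omega=\mathbb R^d$ and $\Theta=0$. If $m<d$, put
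$$\Omega=\{|x^\perp|<L\},\qquad \Theta(x)=\vartheta(|x^\perp|)(L-|x^\perp|)^{-\gamma},$$
where $\gamma>0$, and $\vartheta\ge0$ is $C^2$, vanishes near $0$ and satisfies $\vartheta(L)>0$. Thus $m$ is the number of unbounded directions. We study
$$\dot x_i=v_i,\qquad \dot v_i=\sum_j\psi_{ij}(v_j-v_i)-\sum_{j\ne i}\nabla U_{ij}-\nabla\Theta(x_i),\tag{1}$$
where the subscript $ij$ means evaluation at $x_i-x_j$.

The functions $\psi$ and $U$ are even, nonnegative and compactly supported. We choose the unit of length so that they vanish for $|x|\ge1$. The rate $\psi$ is Lipschitz, and
$$U=U_1+a|x|^{-b},\qquad U_1\in C^2(\mathbb R^d),\quad a\ge0,\quad b>0,$$
with $U(0)>0$ if $a=0$. The case $\psi\equiv0$ is allowed.

For a locally finite configuration $X$, set
$$e_i=1+\tfrac12|v_i|^2+\tfrac12\sum_{j\ne i}U_{ij}+\Theta(x_i),\qquad E(X;\mu,R)=\sum_{|x_i^\parallel-\mu|\le R}e_i .$$
Let $\eta$ be the largest of $1$, $1+2/b$ (if $a>0$) and $1+2/\gamma$ (if $m<d$). A *gauge* is a nondecreasing function $\varphi:[0,\infty)\to[1,\infty)$ such that
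$$\varphi(2r)\le C\varphi(r),\qquad \varphi(r)^{m\eta+2}=o(r)\quad(r\to\infty).$$
Constants, powers of $\log(\mathrm e+r)$ and small powers of $1+r$ are gauges. Let $\mathcal X_\varphi$ be the set of configurations with
$$\|X\|_\varphi:=\sup_{\mu\in\mathbb R^m}\ \sup_{R\ge\varphi(|\mu|)}\frac{E(X;\mu,R)}{R^m}+\sup_i\frac{|v_i|}{\varphi(|x_i^\parallel|)}<\infty .$$
For $m\le2$, finiteness of the first term implies that of the second. For $m=3$, finiteness of the first term with the logarithmic gauge implies $X\in\mathcal X_{\log^{3/2}(\mathrm e+\cdot)}$.

A solution is *tempered* on $[0,T]$ if $\sup_{t\le T}\|X(t)\|_\varphi<\infty$. The *partial dynamics* $X^n(t)$ is the evolution of the finitely many particles with $|x_i^\parallel(0)|\le n$. Finite systems have global solutions because their total energy is nonincreasing.

### 1.2 Previous results

The best result I know for (1) is that of Buttà and Marchioro [1]: existence and uniqueness for $m=1$, $d=3$ and $\varphi(r)=\log(\mathrm e+r)$. They state that their method handles only this quasi-one-dimensional case. Our hypotheses on the interactions are those used in their proof, and we make explicit that uniqueness refers to tempered solutions. Recent work on infinite Cucker–Smale systems such as [7] concerns finite total mass, bounded positions and no repulsion.

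More is known for $\psi\equiv0$. Following Lanford's one-dimensional theorem [2], Fritz and Dobrushin [3] treated singular potentials in the plane; see also [6]. Caglioti, Marchioro and Pulvirenti [4] treated bounded potentials in $\mathbb R^3$, and [5] extended this to long range. As recorded in [1], existence in $\mathbb R^3$ for such deterministic classes of data was known only for bounded potentials.

### 1.3 New results

**Theorem 1.** *Assume $m\le2$ or $a=0$. For every gauge $\varphi$ and every $X\in\mathcal X_\varphi$, the partial dynamics converge, particle by particle and locally uniformly in time, to a solution of (1) on $[0,\infty)$. On each interval $[0,T]$ it is the unique tempered solution with initial datum $X$.*

**Theorem 2.** *Assume $m=d=3$ and $a>0$. There is a solution of (1) on $[0,1)$ such that:*

1. *on each $[0,T]$ with $T<1$, speeds are uniformly bounded and mutual distances are uniformly bounded below;*
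2. *one particle satisfies $|x_0(t)-x_0(0)|\ge c(1-t)^{-4}$ for $t$ close to $1$, with $c>0$.*

*Its initial datum belongs to every $\mathcal X_\varphi$ and admits no tempered solution on $[0,1]$.*

The two theorems cover all cases $1\le m\le d\le3$. Theorem 1 extends [1] to the plane, the slab and $\mathbb R^3$, and admits power-law fluctuations even in the tube. It also extends the finite-range results of [3, 4], for these potentials, to alignment of arbitrary strength.

Theorem 2 appears to be new even for $\psi\equiv0$. As I recall it, the idea that a cascade of energy-conserving binary collisions could cause a collapse in three dimensions goes back to [3]. I know of no earlier realization of it by a pair potential.

The local energy method and the iteration in Section 4 come from [1–4], and the use of the one-particle energy in Section 3 comes from [4]. The new step in Section 3 is to correct that energy by a Morawetz-type functional and then apply De Giorgi's iteration.

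## 2. The local energy bound

In Sections 2 and 3, constants $C,c>0$ depend only on $d,\psi,U,\Theta$.

**Proposition 3.** *Assume $m\le2$ or $a=0$. Let $q,\rho_0\ge1$, and consider a finite system with*
$$|v_i(0)|\le q\rho_0,\qquad E(X(0);\mu,R)\le qR^m\quad\text{for all }\mu\text{ and all }R\ge\rho_0 .$$
*Put $A=C_0q$ and $\rho(t)=\rho_0\mathrm e^{At}$, where $C_0$ is a sufficiently large constant. Then for all $t\ge0$,*
$$|v_i(t)|\le A\rho(t),\qquad E(X(t);\mu,R)\le CqR^m\quad\text{for all }\mu\text{ and all }R\ge\rho(t).$$

The proof occupies this section and the next. The constants $C$ below do not depend on $C_0$.

Write $\langle y\rangle=(1+|y|^2)^{1/2}$, $k_i=|v_i|^2/2$, and
$$\chi_{ij}=\mathbf 1_{\{|x_i-x_j|\le1\}},\qquad \nu_i=\sum_j(2-|x_i-x_j|)_+\ \ge\ \sum_j\chi_{ij}.$$
For $R\ge1$ define
$$f_i=f_i^\mu=\mathrm e^{-\langle x_i^\parallel-\mu\rangle/R},\qquad W_\mu=\sum_if_ie_i,\qquad D_\mu=\sum_{i,j}f_i\psi_{ij}|v_i-v_j|^2 .$$
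Then $E(X;\mu,R)\le CW_\mu$. If $\chi_{ij}=1$, then $|f_i-f_j|\le Cf_i|x_i-x_j|/R$. We also have the superstability bounds
$$\sum_if_i\nu_i\le CW_\mu,\qquad f_i\nu_i^2\le CW_\mu.\tag{2}$$
To see this, partition space into cubes so small that $U_{ij}\ge c$ for two particles in the same cube. The squared occupation number of a cube is at most $C$ times the sum of the $e_i$ in it. Each $\nu_i$ involves boundedly many nearby cubes, on which the weights are comparable. Now use $2NN'\le N^2+N'^2$.

The hypotheses give $W_\mu(0)\le CqR^m$ for $R\ge\rho_0$. By (2), the strict inequalities
$$\max_i|v_i(t)|<A\rho(t),\qquad \max_i\nu_i(t)<A\rho(t)^2\tag{3}$$
hold at $t=0$. Suppose they hold on $[0,T)$, and let $R\ge\rho(T)$. The equations give
$$\dot e_i=\sum_j\psi_{ij}\Big(k_j-k_i-\tfrac12|v_j-v_i|^2\Big)-\tfrac12\sum_{j\ne i}\nabla U_{ij}\cdot(v_i+v_j).$$
After symmetrization,
$$\dot W_\mu+\tfrac12D_\mu=\sum_i\dot f_ie_i+\tfrac14\sum_{i\ne j}(f_i-f_j)\big[\psi_{ij}(v_j-v_i)-\nabla U_{ij}\big]\cdot(v_i+v_j).$$

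We have $|x_i-x_j||\nabla U_{ij}|\le C(U_{ij}+\chi_{ij})$. Hence the first sum and the potential terms are at most $CA\rho W_\mu/R$. By Young's inequality, the alignment terms are at most
$$\tfrac14D_\mu+CR^{-2}\sum_if_i\nu_i|v_i|^2 .$$
Therefore
$$\dot W_\mu+\tfrac14D_\mu\le C\zeta W_\mu,\qquad \zeta:=\frac{A\rho}{R}+\frac{A\rho^2}{R^2},\qquad \int_0^T\zeta\,dt\le\frac32 .$$
Grönwall's lemma gives, for every $\mu$,
$$\sup_{t\le T}W_\mu(t)+\int_0^TD_\mu\,dt\le CqR^m.\tag{4}$$

It remains to show that (3) never fails. Suppose $T$ is the first time of failure, and take $R=\rho(T)$. By (2) and (4),
$$\nu_i(T)+|v_i(T)|\le Cq^{1/2}R^{m/2}.$$
For large $C_0$, the second inequality of (3) therefore holds at $T$. If $m\le2$, so does the first, and Proposition 3 follows in that case.

## 3. The velocity bound in $\mathbb R^3$

Now let $m=d=3$ and $a=0$, with $T$ and $R=\rho(T)$ as above. Put
$$V=AR,\qquad \mathcal E=qR^3,\qquad \varepsilon=\mathcal E/V^3\le C_0^{-3},\qquad u=\mathcal E^{1/2}/V .$$
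We may take $\varepsilon$ as small as we wish. We must prove $|v_i(T)|<V$.

We work on $J=[t_0,T]$, where $t_0=\max(0,T-1)$. On $J$ all speeds are at most $V$, and
$$|v_i(t_0)|\le\max(\mathrm e^{-A},C_0^{-1})\,V\le V/2 .$$

Each particle moves at most $R$ during $[0,T]$. Thus the fixed index set
$$\mathcal N_i=\{j:|x_j(0)-x_i(0)|\le3R\}$$
contains every particle that comes within distance $1$ of $i$, and its members stay within $5R$ of $x_i(t)$. By (2) and (4),
$$\nu_i\le C\mathcal E^{1/2},\qquad \sum_{j\in\mathcal N_i}(|v_j|^2+\nu_j)\le C\mathcal E,\qquad \#\{j\in\mathcal N_i:|v_j|\ge V/4\}\le Cu^2.\tag{5}$$
Since $\nabla U$ is bounded and $s\le1+s^2$, we also have
$$\Lambda_i:=\sum_{j\in\mathcal N_i}|\dot v_j|\le C\big(\mathcal E+D_{x_i(t)}(t)\big).\tag{6}$$

### 3.1 A corrected kinetic energy

**Lemma 4.** *There are absolutely continuous functions $g_i=k_i+c_i$ on $J$, and a number $\kappa=C\mathcal E^{1/2}$, such that:*

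- *$|c_i|\le V^2/32$;*
- *$|c_i-c_j|\le\kappa$ whenever $\chi_{ij}=1$;*
- *$\dot g_i\le\sum_j\psi_{ij}(k_j-k_i)$ at almost every time at which $|v_i|\ge V/2$.*

*Proof.* Let $\Pi_i=\sum_{j\ne i}U_{ij}$, so that $0\le\Pi_i\le C\mathcal E^{1/2}$. With $S_i=\sum_j\chi_{ij}|v_j|$, the equations give
$$\frac d{dt}(k_i+\Pi_i)\le\sum_j\psi_{ij}\Big(k_j-k_i-\tfrac12|v_j-v_i|^2\Big)+CS_i,\tag{7}$$
because the potential terms add up to $-\sum_{j\ne i}\nabla U_{ij}\cdot v_j$.

To control $S_i$, put $\alpha_j=(|v_j|-u)_+$ and
$$M_i=V^{-2}\sum_{j\in\mathcal N_i}\alpha_j\,(v_i-v_j)\cdot\frac{x_i-x_j}{\langle x_i-x_j\rangle}.$$
Since $\alpha_j\le|v_j|^2/u$, (5) gives $V^{-2}\sum_{j\in\mathcal N_i}\alpha_j\le Cu$. In particular $|M_i|\le C\mathcal E^{1/2}$. The Hessian of $\langle y\rangle$ is at least $\langle y\rangle^{-3}I$, and $|\dot\alpha_j|\le|\dot v_j|$ almost everywhere. Hence
$$\dot M_i\ge cV^{-2}\sum_j\chi_{ij}\alpha_j|v_i-v_j|^2-Cu|\dot v_i|-3\Lambda_i/V.\tag{8}$$

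Suppose $|v_i|\ge V/2$. Particles with $|v_j|\ge V/4$ contribute at most $Cu^2V=C\mathcal E/V$ to $S_i$. The others satisfy $|v_i-v_j|\ge V/4$ and $|v_j|\le u+\alpha_j$. Moreover,
$$u\nu_i\le C\mathcal E/V,\qquad |\dot v_i|\le C\nu_i+\sum_j\psi_{ij}|v_j-v_i| .$$
Combining these facts with (7) and (8), we find a constant $K$ such that
$$\begin{aligned}\frac d{dt}(k_i+\Pi_i-KM_i)\le{}&\sum_j\psi_{ij}(k_j-k_i)+C\,\frac{\mathcal E+\Lambda_i}{V}\\&+\sum_j\psi_{ij}\Big(Cu|v_j-v_i|-\tfrac12|v_j-v_i|^2\Big).\end{aligned}\tag{9}$$
Each term of the last sum is at most $Cu^2$, and it is positive only if $|v_j-v_i|\le Cu$. Since $u/V\le\varepsilon^{1/2}$, this forces $|v_j|\ge V/4$. By (5), the last sum is at most $Cu^4=C\varepsilon\mathcal E/V$.

It remains to absorb $(\mathcal E+\Lambda_i)/V$. Let $B(t,\mu)=\int_{t_0}^tD_\mu(s)\,ds$. By (4), $B\le C\mathcal E$, and the form of the weight gives $|\nabla_\mu B|\le B/R$. Set
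$$\beta_i(t)=B(t,x_i(t))+\mathcal E\,(t-t_0)+C_1\mathcal E\rho(t)/R .$$
Since $|v_i|\le\dot\rho$, a large constant $C_1$ gives
$$\dot\beta_i\ge\mathcal E+D_{x_i(t)}(t),\qquad 0\le\beta_i\le C\mathcal E,\qquad \chi_{ij}|\beta_i-\beta_j|\le C\mathcal E/R .$$

Define $c_i=\Pi_i-KM_i-K'\beta_i/V$, with $K'$ a large constant. The third assertion follows from (6) and (9). The first holds for small $\varepsilon$, because $|c_i|\le C(\varepsilon^{1/2}+\varepsilon)V^2$. The second holds because $\mathcal E/(RV)\le\mathcal E^{1/2}$. ∎

### 3.2 De Giorgi iteration

For integers $p\ge0$ put
$$\delta_p=2^{-p}V^2/32,\qquad \lambda_0=V^2/4,\qquad \lambda_{p+1}=\lambda_p+2\delta_p .$$
Thus $\lambda_p<3V^2/8$. Define
$$N_p=\sup_{t\in J,\ \mu}\ \sum_if_i^\mu\,\mathbf 1_{\{g_i>\lambda_p\}} .$$
If $g_i>\lambda_0$, then $|v_i|>V/2$. Hence $N_0\le C\mathcal E/V^2=C\varepsilon V$. Also $g_i(t_0)<\lambda_0$ for all $i$.

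Let $P$ be the least integer with $4^P\ge V$, and fix $p<P$. Since $\kappa=C\varepsilon^{1/2}V^{3/2}$, we have $\delta_p\ge V^{3/2}/32\ge\kappa$. Put
$$w_i=(g_i-\lambda_p-\delta_p)_+,\qquad Y=\sum_if_iw_i^2 .$$
Lemma 4 gives, almost everywhere,
$$\dot Y\le\zeta Y+\sum_{i,j}\psi_{ij}Q_{ij},\qquad Q_{ij}=(f_iw_i-f_jw_j)(k_j-k_i)=Q_{ji}.$$

Consider a pair with $\chi_{ij}=1$, ordered so that $g_i\ge g_j$.

If $g_j\le\lambda_p$, then $w_j=0$, and either $w_i=0$ or $k_j-k_i\le-\delta_p+\kappa\le0$. So $Q_{ij}\le0$.

If $g_j>\lambda_p$, put $z=w_i-w_j$. Then $0\le z\le g_i-g_j$, with equality on the right when $w_j>0$. Writing $f_iw_i-f_jw_j=f_iz+(f_i-f_j)w_j$, we obtain
$$Q_{ij}\le f_iz(\kappa-z)+CR^{-1}f_iw_j(z+\kappa)\le Cf_i\big(\kappa^2+w_i^2/R^2\big).$$

Each particle has at most $A\rho^2$ neighbours, and at most $CN_p$ neighbours with $g_j>\lambda_p$. Therefore
$$\dot Y\le C\zeta Y+C\mathcal EN_p^2 .$$
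Since $Y(t_0)=0$ and $|J|\le1$, we get $Y\le C\mathcal EN_p^2$ on $J$, for every $\mu$. Thus
$$N_{p+1}\le C\delta_p^{-2}\mathcal EN_p^2\le C\varepsilon\,4^pN_p^2/V .$$

The numbers $y_p=4^pN_p/V$ consequently satisfy $y_0\le C\varepsilon$ and $y_{p+1}\le C\varepsilon y_p^2$. For small $\varepsilon$,
$$N_P\le y_P\le C\varepsilon<1/\mathrm e .$$
A single particle with $g_i(t)>\lambda_P$ would give $N_P\ge1/\mathrm e$, on taking $\mu=x_i(t)$. Hence, throughout $J$,
$$k_i\le\tfrac38V^2+\tfrac1{32}V^2<\tfrac12V^2 .$$
So (3) holds at $T$, a contradiction. This completes the proof of Proposition 3. ∎

## 4. Proof of Theorem 1

The next lemma holds for all $m$ and $a$, including the setting of Theorem 2. Write $r_i=|x_i^\parallel(0)|$.

**Lemma 5.** *Fix $H,T$ and a gauge $\varphi$, and let $n$ be sufficiently large. Consider two finite or infinite solutions on $[0,T]$ whose initial data coincide in $\{|x^\parallel|\le n\}$. Suppose that in both,*
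$$|v_i(t)|\le H\varphi(n),\qquad e_i(t)+\nu_i(t)\le H\varphi(n)^m\qquad\text{whenever }|x_i^\parallel(t)|\le2n .$$
*Then $|x_i-\tilde x_i|+|v_i-\tilde v_i|\le\mathrm e^{-\sqrt n}$ on $[0,T]$ whenever $r_i\le n/2$.*

*Proof.* We first note that
$$|\nabla U(x)-\nabla U(y)|\le C(1+U(x)+U(y))^\eta|x-y|.$$
This is clear for $a=0$. For $a>0$, put $r=\min(|x|,|y|,1)$. Use the Hessian bound $Cr^{-b-2}$ if $|x-y|\le r/2$, and the gradient bound $Cr^{-b-1}$ otherwise. The same inequality holds for $\Theta$, because the distance to $\partial\Omega$ is concave.

Let $s=2TH\varphi(n)+1=o(n)$. A particle that visits $\{|x^\parallel|\le3n/2\}$ stays in $\{|x^\parallel|\le2n\}$ throughout $[0,T]$, and moves at most $TH\varphi(n)$. Consequently, for $r\le n-s$, a particle with $r_i\le r$ interacts only with particles with $r_j\le r+s$.

Let $\Delta(r,t)$ be the maximum of $|x_i-\tilde x_i|+|v_i-\tilde v_i|$ over $r_i\le r$. Subtracting the equations gives
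$$\Delta(r,t)\le\Gamma\int_0^t\Delta(r+s,t')\,dt',\qquad \Gamma=C_H\,\varphi(n)^{m\eta+1}.$$
Iterating $l=\lfloor n/(2s)\rfloor$ times,
$$\Delta(n/2,t)\le C_{H,T}\,\varphi(n)\,(\mathrm e\Gamma T/l)^l .$$
By the definition of a gauge, $\Gamma/l\to0$, and $l\ge n^{2/3}$ for large $n$. ∎

**Uniqueness.** Two tempered solutions with the same data satisfy the hypotheses of Lemma 5 for all $n$, with a common $H$. Letting $n\to\infty$ shows that they coincide.

**Existence.** Fix $T$, and let constants now depend also on $T$, $\varphi$ and $\|X\|_\varphi$.

A ball of radius $R$ in $\mathbb R^m$ that meets $\{|x^\parallel|\le n\}$ lies in a ball of radius $2R$ centred in that set. Since $U\ge0$, Proposition 3 therefore applies to $X^n$, with $\rho_0=\varphi(n)$ and $q=8(1+\|X\|_\varphi)$. On $[0,T]$ it gives
$$|v_i^n|\le C\varphi(n),\qquad E(X^n(t);\mu,R)\le C\max(R,\varphi(n))^m.\tag{10}$$

Apply Lemma 5 to consecutive partial dynamics. The limit $X(t)=X^\infty(t)$ exists. For some $n_0$, all $n\ge n_0$, $r_i\le n/2$ and $n\le n'\le\infty$, we have
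$$|x_i^{n'}-x_i^n|+|v_i^{n'}-v_i^n|\le\sigma_n:=\sum_{j\ge n}\mathrm e^{-\sqrt j}.\tag{11}$$
Take $n=\max(n_0,\lceil2r_i\rceil)$, and use (10) for $n'\le n$ and (11) for $n'>n$. For every $n'\le\infty$ for which particle $i$ is present, this gives the first bound below. The second follows from it because $\varphi(r)=o(r)$:
$$|v_i^{n'}(t)|\le C\varphi(r_i),\qquad r_i\le2|(x_i^{n'})^\parallel(t)|+C.\tag{12}$$
Thus the limit is locally finite, and each particle interacts only within a finite set independent of $n'$.

By (10), distances to the wall in $X^n$ are at least $cn^{-C}$. So are mutual distances when $a>0$. Since $\sigma_n$ decays faster than any power, (11) shows that the limit avoids all singularities. We may therefore pass to the limit in the integral form of (1).

Finally, we check that the limit is tempered. By (12), the second term of $\|X(t)\|_\varphi$ is bounded. For the first term, let $R\ge\varphi(|\mu|)$ and $n=\lceil C'(|\mu|+R)\rceil$, with $C'$ large. By (12), all particles contributing to $E(X(t);\mu,R)$, including interaction partners, have $r_i\le n/2$. There are at most $Cn^m$ of them. By (10), (11) and the distance bounds,
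$$E(X(t);\mu,R)\le E(X^n(t);\mu,R+1)+Cn^C\sigma_n\le CR^m .$$
Here we used $\varphi(n)\le C\max(\varphi(|\mu|),\varphi(R))\le CR$. ∎

## 5. Proof of Theorem 2

Let $m=d=3$ and $a>0$. We work with the *reversed system*, which is (1) with $\psi$ replaced by $-\psi$. If the paths $x_i(t)$ solve it, then the paths $x_i(1-t)$ solve (1).

We shall make one very fast particle share its energy among many particles at rest, through isolated binary collisions, in a time bounded independently of its speed.

### 5.1 One collision

**Lemma 6.** *Fix $\theta\in(0,\pi/2)$ and $\epsilon\in(0,1/4)$, and let $w$ be sufficiently large. Suppose*
$$v=v'+v'',\qquad v'\perp v'',\qquad |v|=w,\qquad |v''|=w\sin\theta .$$
*Then the reversed system has a two-particle solution on $\mathbb R$ such that:*

- *the particles are more than distance $1$ apart for $|t|\ge4/w$;*
- *the incoming velocities are exactly $v$ and $0$;*
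- *the outgoing velocities are within $C\epsilon w$ of $v'$ and $v''$;*
- *at all times the speeds are at most $Cw$, and $U\le Cw^2$.*

*The constant $C$ is independent of $\epsilon$ and $w$.*

*Proof.* Give the centre of mass the velocity $v/2$. The relative position satisfies
$$\ddot y=-2\nabla U(y)+2\psi(y)\dot y .$$
Put $h=w^{-2/b}$ and $y(t)=hZ(wt/h)$. Since $\psi$ and $\nabla U_1$ are bounded,
$$Z''=2ab\,Z|Z|^{-b-2}+O\big((h/w)(1+|Z'|)\big).\tag{13}$$

First omit the error term. An orbit with asymptotic speed $1$ and speed $\beta\in(0,1)$ at closest approach is deflected by the angle
$$\pi-2\int_0^1\frac{\beta\,d\xi}{\sqrt{\beta^2(1-\xi^2)+(1-\beta^2)(1-\xi^b)}} .$$
The integrand is at most $(1-\xi^2)^{-1/2}$. By dominated convergence, the angle is continuous in $\beta$ and has limits $\pi$ and $0$ at the endpoints. So it takes the value $2\theta$. Hence there is an orbit $z$ with
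$$z'(-\infty)=v/w,\qquad z'(+\infty)=(v'-v'')/w,$$
and with closest approach at time $0$.

For $|p-v/w|\le\epsilon$, define $z_p$ by applying to $|p|^{-2/b}z(|p|^{1+2/b}s)$ the smallest rotation taking $v/w$ to $p/|p|$. This is again an unperturbed orbit. Its asymptotic velocities $p^\pm=z_p'(\pm\infty)$ satisfy
$$p^-=p,\qquad |p^+|=|p|\ge3/4,\qquad |p^+-(v'-v'')/w|\le C\epsilon .$$
Let $Z_p$ solve (13) with the same data as $z_p$ at time $0$. All estimates below are uniform in $p$ and in the orientation, by compactness.

Choose $S$ large and then $w$ large. Continuous dependence shows that $Z_p$ is $C^1$-close to $z_p$ on $[-S,S]$, and that
$$|Z_p'(S)-p^+|\le\epsilon/2,\qquad |Z_p(S)-Sp^+|\le\epsilon S/2 .$$
For $S\le s\le4/h$, as long as $|Z_p'-p^+|\le\epsilon$, we have $|Z_p(s)-sp^+|\le\epsilon s$ and hence $|Z_p(s)|\ge s/2$. Then (13) gives
$$|Z_p'(s)-Z_p'(S)|\le CS^{-b}+C/w<\epsilon/2 .$$
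So these bounds persist up to $s=4/h$. At that time $|y|\ge2$ and $y\cdot\dot y>0$, and the subsequent motion is free. The same argument applies to negative times.

The map $G(p)=Z_p'(-4/h)$ is continuous and satisfies $|G(p)-p|\le\epsilon$. Brouwer's theorem, applied to $p\mapsto v/w+p-G(p)$, gives a $p$ with $G(p)=v/w$. This solution has the required velocities. The last assertion follows from $|Z_p'|\le C$ and $|Z_p|\ge c$. ∎

During the collision interval $|t|\le4/w$, each particle moves at most a constant distance.

### 5.2 An ideal comb

Fix a small $\delta>0$. Put $\theta=\delta^{4/3}$, and choose an even integer $M\in[\delta^{-3}/8,\delta^{-3}/4]$. For $\delta$ small enough,
$$\theta\le\delta/10,\qquad (2\theta)^{4/5}\le\delta/20,\qquad \cos^M\theta\le\mathrm e^{-\delta^{-1/3}/16}\le\theta.\tag{14}$$
For an orthonormal frame $\omega=(\omega_1,\omega_2,\omega_3)$ with coordinates $\xi$, define the box
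$$\mathcal B(\omega)=\{|\xi_1|\le1,\ |\xi_2|\le\delta,\ |\xi_3|\le\delta^2\}.$$

In the plane $\xi_3=0$, put $P_0=0$. For $1\le k\le M$, define points $P_k$ and unit vectors $\tau_k$ by
$$\begin{array}{lll}k\text{ odd:}&P_k-P_{k-1}=\delta^3(1,0),&\tau_k=(\sin\theta,-\cos\theta),\\ k\text{ even:}&P_k-P_{k-1}=\delta^3(\cos\theta,\sin\theta),&\tau_k=(0,1).\end{array}$$
Put $O_k=P_k+\frac\delta2\tau_k$ for $k\ge1$. Also put $\tau_0=\omega_1$ and $O_0=P_M+\frac14\omega_1$.

The *spine* is the ray $\{s\omega_1:s\le0\}$ followed by the polygon $P_0P_1\cdots P_MO_0$. The *teeth* are the segments $[P_k,O_k]$, $1\le k\le M$.

At $P_k$, the incoming direction of the spine equals $\cos\theta$ times its outgoing direction plus $\sin\theta\,\tau_k$, and these two summands are orthogonal. So, in ideal collisions, a *leader* of unit initial speed travelling along the spine sends one particle along each tooth. The resulting speeds are
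$$s_k=\sin\theta\cos^{k-1}\theta\quad(1\le k\le M),\qquad s_0=\cos^M\theta\quad\text{(for the leader)}.$$
All of them lie in $(0,\theta]$.

For $0\le k\le M$, attach the box
$$\mathcal B_k=O_k+\tfrac\delta{10}\,\mathcal B(\tau_k,\omega_3,\tau_k\times\omega_3).$$
Its second axis points out of the plane. This is where the third dimension is used. Let $K_k$ be the union of the $k$th tooth and $\mathcal B_k$, and let $K_0$ be the union of the spine and $\mathcal B_0$. Then:

- **(G1)** The sets $K_1,\dots,K_M$ are pairwise disjoint, and $K_0\cap K_k=\{P_k\}$.
- **(G2)** Apart from the incoming ray, all the $K_k$ lie in the interior of $\mathcal B(\omega)$.
- **(G3)** The box $\mathcal B_0$ lies in $\{\xi_1\ge\xi_1(P_M)+1/5\}$.

To check (G1), note that the spine is the graph of a nondecreasing function with values in $[0,\theta]$. Except at their bases, even teeth lie strictly above it and odd teeth strictly below it. Their boxes lie in $\xi_2\ge\delta/4$ and $\xi_2\le-\delta/4$, respectively. Consecutive teeth of the same parity lie on parallel lines at distance $\delta^3(1+\cos\theta)$, while their boxes have half-width $\delta^3/10$ in that direction. Finally, (G3) is immediate, and $K_k\subset\{\xi_1\le\xi_1(P_M)+\delta\}$ for $k\ge1$, so these sets miss $\mathcal B_0$.

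For (G2), the sets in question satisfy $|\xi_1|\le\frac12+\delta$, $|\xi_2|\le\frac45\delta$ and $|\xi_3|\le\delta^2/10$.

### 5.3 Finite cascades

Let $w_0$ be large, and put $\ell(w)=w_0^{1/5}w^{4/5}$. For $w>w_0$ we realize the comb at the scale $\ell=\ell(w)\ge w_0$.

The leader passes through the origin at time $0$ with velocity $w\omega_1$. It then repeats the following step $M$ times: it flies a distance $\ell\delta^3$ and undergoes a collision from Lemma 6 with a new particle at rest. The position of that particle is fixed by translating the two-body solution in space and time. In each collision we use the ideal orthogonal decomposition, rotated by the smallest rotation that matches the actual incoming direction.

After its collision, particle $k$ flies a distance $\ell\delta/2$. After the last collision the leader, numbered $0$, flies a distance $\ell/4$. Denote by $t_k,o_k,\bar v_k$ the time, position and velocity of particle $k$ at the end of this flight.

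The number $M$ is fixed. So if $\epsilon$ is chosen small and then $w_0$ large, the paths divided by $\ell$ are as close as we wish to the ideal ones, and $\bar v_k/w$ is as close as we wish to $s_k\tau_k$. This is uniform in $w>w_0$ and in $\omega$. In particular,
$$cw\le|\bar v_k|\le2\theta w,\qquad c\,\ell/w\le t_k\le C\ell/w.\tag{15}$$
By (14), $\ell(|\bar v_k|)\le\delta\ell/20$. Hence there are frames $\omega^k$ with first vector $\bar v_k/|\bar v_k|$ such that
$$o_k+\ell(|\bar v_k|)\,\mathcal B(\omega^k)\subset\ell\mathcal B_k.\tag{16}$$

**Lemma 7.** *For suitable fixed $\epsilon$ and $w_0$, every speed $w>0$ and frame $\omega$ admit a finite solution of the reversed system on $(-\infty,1]$, called a cascade, such that:*

- **(a)** *For $t\le0$, one particle, the root, is at $tw\omega_1$. The others are at rest, and all mutual distances exceed $1$.*
- **(b)** *For $0\le t\le1$, all particles lie in $\ell(w)\mathcal B(\omega)$.*
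- **(c)** *For $0<t\le1$, we have $|v_i(t)|\le Ct^{-5}$ and $U_{ij}(t)\le Ct^{-10}$ for $i\ne j$.*
- **(d)** *The root satisfies $|x_0(t)-x_0(1)|\ge ct^{-4}$ for $Cw^{-1/5}\le t\le t_*$.*

*The constants $C,c,t_*>0$ are independent of $w$ and $\omega$.*

*Proof. Construction, (a) and (b).* For $w\le w_0$, take a single free particle. Property (b) holds because $\ell(w)\ge w$.

For $w>w_0$ we use induction, which is legitimate because (15) reduces speeds by at least the factor $2\theta<1$. Run the comb. For each $k=0,\dots,M$, take the cascade for $(|\bar v_k|,\omega^k)$ translated by $(t_k,o_k)$, and let particle $k$ be its root from time $t_k$ on. Call the particles of this smaller cascade *family $k$*.

We check that no unintended interaction occurs. By (16), the non-root members of family $k$ always lie in $\ell\mathcal B_k$. Until its last collision in the comb has ended, particle $k$ is at distance at least $c\ell>1$ from that box. From then on it follows exactly the root trajectory of the smaller cascade, beginning with the incoming ray in (a). So within each family only the prescribed interactions occur.

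After division by $\ell$, family $k$ stays in an arbitrarily small neighbourhood of $K_k$, and the interaction range is at most $1/w_0$. By (G1), members of different families can therefore come within distance $1$ only near a point $\ell P_k$. They must then be the leader, on the part of its path adjacent to the $k$th collision, and particle $k$, before time $t_k$. There they follow the two-body solution of Lemma 6.

Thus the combined trajectories solve the full reversed system, and all interactions are the prescribed isolated binary collisions. Property (a) follows, and (b) follows from (G2). The requirements on $\epsilon$ and $w_0$ involve only the fixed ideal comb, so one choice works at every step of the induction.

*Proof of (c).* Consider a particle that is moving or colliding at time $t$. Either it is free with speed at most $w_0$, or it is taking part in a comb with entrance speed $w'>w_0$. In the second case, its speed is at most $Cw'$ and its potential energy is at most $Cw'^2$.

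The successive ancestors of this comb have entrance speeds at least $(2\theta)^{-j}w'$, $j\ge1$. Summing the durations in (15),
$$t\le C\sum_{j\ge0}\big((2\theta)^{-j}w'\big)^{-1/5}\le Cw'^{-1/5}.$$
Hence $w'\le Ct^{-5}$, which proves (c).

*Proof of (d).* The root enters nested cascades at times $0=T_0<T_1<\cdots$, with speeds $w=u_0>u_1>\cdots$, until its speed is at most $w_0$. By (15),
$$u_{j+1}\asymp u_j,\qquad T_j\asymp u_j^{-1/5}\quad(j\ge1).$$
Suppose $Cw^{-1/5}\le t\le t_*$, with $t_*$ small. Then $T_{j-1}\le t\le T_j$ for some $j\ge2$ with
$$u_j\asymp t^{-5},\qquad u_j>w_0,\qquad T_{j+1}\le1 .$$
By (b) and (16), the point $x_0(1)$ lies in the final box (the copy of $\mathcal B_0$) of the comb entered at $T_{j-1}$. It also lies in the final box of the comb entered at $T_j$.

At time $t$, the root either has not finished the last collision of the former comb, or is on the incoming ray of the latter. In both cases (G3) gives
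$$|x_0(t)-x_0(1)|\ge\ell(u_j)/6\ge ct^{-4}.\qquad∎$$

### 5.4 The infinite cascade

Take cascades with $w\to\infty$, translated so that the root is at the origin at time $1$. Label the particles by increasing distance from the origin at that time. Assign the position $\infty$ to unused labels.

Since $a>0$, property (c) bounds mutual distances from below on each interval $[t_1,1]$ with $t_1>0$, uniformly in $w$. Velocities and accelerations are therefore uniformly bounded there. The separation also gives $|x_i(1)|\ge ci^{1/3}-C$.

Pass to a subsequence along which every $x_i(1)$ converges in $\mathbb R^3\cup\{\infty\}$, and discard the labels with limit $\infty$. By the Arzelà–Ascoli theorem and a diagonal argument, the remaining trajectories converge, along a further subsequence, in $C^1([t_1,1])$ for every $t_1>0$.

On such an interval, a fixed remaining particle interacts only with labels in a finite set independent of $w$. Eventually it interacts with none of the discarded labels. Hence the limit solves the reversed system on $(0,1]$. It satisfies (c), and it satisfies (d) for all $0<t\le t_*$.

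Replacing $t$ by $1-t$ gives a solution of (1) with both properties in Theorem 2. It has infinitely many particles, since finite systems have global solutions. By the first property it is tempered on every $[0,T]$ with $T<1$, for every gauge.

By the uniqueness proved in Section 4, a tempered solution on $[0,1]$ with the same data would coincide with it on $[0,1)$. This is impossible, because $|x_0(t)|\to\infty$ as $t\to1$. ∎

## References

1. P. Buttà, C. Marchioro, *Cucker–Smale type dynamics of infinitely many individuals with repulsive forces*, J. Stat. Phys. 181 (2020), 2094–2108; arXiv:2003.06335.
2. O. E. Lanford III, *The classical mechanics of one-dimensional systems of infinitely many particles. I. An existence theorem*, Comm. Math. Phys. 9 (1968).
3. J. Fritz, R. L. Dobrushin, *Non-equilibrium dynamics of two-dimensional infinite particle systems with a singular interaction*, Comm. Math. Phys. 57 (1977).
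4. E. Caglioti, C. Marchioro, M. Pulvirenti, *Non-equilibrium dynamics of three-dimensional infinite particle systems*, Comm. Math. Phys. 215 (2000).
5. G. Cavallaro, C. Marchioro, C. Spitoni, *Dynamics of infinitely many particles mutually interacting in three dimensions via a bounded superstable long-range potential*, J. Stat. Phys. 120 (2005).
6. P. Buttà, G. Cavallaro, C. Marchioro, *Time evolution of two dimensional systems with infinitely many particles mutually interacting via very singular forces*, J. Stat. Phys. 147 (2012), 412–423.
7. S.-Y. Ha, X. Wang, F. Zeng, *Finite-time flocking of an infinite set of Cucker–Smale particles with sublinear velocity couplings*, arXiv:2602.11555 (2026).
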